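\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\bwinc}{\subseteq^{\mathsf{bw}}}
\newcommand{\diinc}{\subseteq^{\mathsf{di}}}
\newcommand{\fxsim}{\sqsubseteq^{\mathsf{fx}}}
\newcommand{\desim}{\sqsubseteq^{\mathsf{de}}}
\newcommand{\fsim}{\sqsubseteq^{\mathsf{f}}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}

\title{Reduction of nondeterministic automata\\ with trace inclusion at both endpoints of a transition}
\author{Claude}
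\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the transition pruning theorems of Clemente and Mayr for nondeterministic B\"uchi automata (NBA). Their rules compare two transitions by a backward relation on the sources and a forward relation on the targets, and one of these relations must be a simulation or the identity. We remove this hypothesis. A transition that is dominated w.r.t.\ trace inclusion at both endpoints cannot always be deleted, but it can always be \emph{redirected}, by moving one of its endpoints to the dominating transition. Any number of transitions can be treated in parallel, the automaton never grows, and the four main pruning theorems are special cases.

We then show that every NBA is equivalent to one with no more states and no more transitions in which no transition is dominated by another. Finally, two rounds of polynomial time rules can reduce $n$ states to $O(\log n)$. This happens on automata where no transition can be deleted and no two states can be merged, and also on automata where no sequence of the earlier pruning, quotienting and saturation steps removes a state.
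\end{abstract}

\section{Introduction}

Nondeterministic B\"uchi automata are used in model checking, in termination analysis and in decision procedures for logics. The cost of these applications depends on the size of the automata. Exact minimization is PSPACE-hard already for finite words \cite{JR}, so tools rely on local simplification rules. Our goal is to lift a restriction in one of the most effective of these, transition pruning. We give a more general rule, an algorithm that applies it exhaustively, and examples that separate it from earlier techniques.

\subsection{Pruning and redirection}

A transition $(p,a,q)$ is \emph{dominated} by $(p',a,q')$ w.r.t.\ $P(R_b,R_f)$ if $p\mathrel{R_b}p'$ and $q\mathrel{R_f}q'$. Extending the removal of `little brothers' \cite{BG,SB}, Clemente and Mayr \cite[Theorems 5.3--5.6]{CM} proved that all dominated transitions can be deleted at once, without changing the language, in the following four cases.
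\begin{itemize}
\item[(R1)] $P(\id,R)$, for a strict partial order $R$ contained in $\diinc$.
\item[(R2)] $P(R,\id)$, for a strict partial order $R$ contained in $\bwinc$.
\item[(R3)] $P(\sqsubset^{\mathsf{bw}},\diinc)$.
\item[(R4)] $P(\bwinc,\sqsubset^{\mathsf{di}})$.
\end{itemize}
Here $\diinc$ and $\bwinc$ are forward and backward direct trace inclusion, and $\sqsubset^{\mathsf{di}}$ and $\sqsubset^{\mathsf{bw}}$ are the corresponding strict simulations. They also showed that deletion is incorrect with trace inclusion at both endpoints, even if both inclusions are strict. Consequently their lookahead simulations, which approximate trace inclusions in polynomial time, are used at only one endpoint at a time. Related rules for tree automata appear in \cite{AHM}.

We show that two-sided trace inclusion can be used after all, if the dominated transition $(p,a,q)$ is replaced by $(p',a,q)$ or by $(p,a,q')$. We call these replacements a \emph{source move} and a \emph{target move}. No strictness is needed. For source moves the forward relation may even be delayed simulation $\desim$, or the coarser delayed fixed-word simulation $\fxsim$. Theorems~\ref{thm:source} and~\ref{thm:target} combine moves with deletions and contain (R1)--(R4). Table~\ref{tab} gives a summary.

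\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
domination w.r.t. & deletion \cite{CM} & target move & source move\\\hline
(R1)--(R4) & $\checkmark$ & $\checkmark$ & $\checkmark$\\
$P(\bwinc,\diinc)$ & $\times$ & $\checkmark$ & $\checkmark$\\
$P(\bwinc,\desim)$, $P(\bwinc,\fxsim)$ & $\times$ & $\times$ & $\checkmark$\\
$P(\bwinc,\fsim)$ (fair simulation) & $\times$ & $\times$ & $\times$
\end{tabular}
\caption{Operations that preserve the language.}\label{tab}
\end{table}

\subsection{Irreducible automata}

A move can create new dominated transitions, so it is not evident that all of them can be eliminated. Theorem~\ref{thm:normal} shows that they can: every NBA has an equivalent NBA, with no more states and no more transitions, in which no transition is dominated by another w.r.t.\ $P(\bwinc,\diinc)$. Iterating (R1)--(R4) guarantees this only for those four subrelations.

For fixed lookahead, each step of our algorithm takes polynomial time. All dominated states, and all dominations between transitions that do not share a cycle, are eliminated in polynomial time. For the remaining dominations we prove termination, but not a polynomial bound on the number of steps.

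\subsection{Relation to earlier techniques}

A move adds one transition and deletes another. The addition is an instance of the saturation technique of \cite[Sec.~10]{CM}. The deletion is not an instance of (R1)--(R4), because the addition can destroy the inclusion that those rules need. Theorem~\ref{thm:sep2} shows that this difference can be exponential. Theorem~\ref{thm:sep1} gives an exponential separation from all methods that only delete transitions and merge states, such as fair simulation minimization \cite{GBS}.

For finite words, inclusions of left and right languages were used to merge states in \cite{CC,INY}. Merging a state into one that dominates it on both sides needs an extra condition on loops; see the erratum to \cite{CC}. Our state removal step is a one-directional variant that needs no such condition.

\subsection*{Outline of the paper}

Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:redirect} proves the redirection theorems, and Sec.~\ref{sec:algorithm} presents the reduction algorithm. Sec.~\ref{sec:comparison} contains the two separations, and Sec.~\ref{sec:conclusion} concludes.

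\section{Preliminaries}\label{sec:prelim}

An NBA is a tuple $\A=(\Sigma,Q,I,F,\delta)$ with initial states $I$, accepting states $F$ and transitions $\delta\subseteq Q\times\Sigma\times Q$. A \emph{trace} is a finite or infinite path, with positions numbered from $0$. It is \emph{initial} if it starts in $I$, and \emph{fair} if it visits $F$ infinitely often. The language $\mathcal L(\A)$ consists of the words that have an initial fair trace. A state is \emph{dead} if it lies on no initial fair trace. We call $\B$ \emph{no larger} than $\A$ if it has no more states and no more transitions.

Since we count transitions, we do not assume that automata are complete. As in \cite{CM}, forward trace inclusion and the forward games below are evaluated after adding a non-accepting sink that receives the missing transitions.

A trace \emph{meets} a set $D\subseteq\mathbb N$ if it is in $F$ at each of its positions that belongs to $D$. We use the following preorders on $Q$.
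\begin{itemize}
\item $p\bwinc q$ if, for all $D$, whenever an initial finite trace meeting $D$ ends in $p$, some initial trace on the same word meets $D$ and ends in $q$.
\item $p\diinc q$ if, for all $D$, whenever an infinite trace from $p$ meets $D$, some trace from $q$ on the same word meets $D$.
\item $p\fxsim q$ if Duplicator wins the following game for every infinite word $w$. Spoiler builds a trace on $w$ from $p$, and Duplicator answers each of his transitions with one transition of a trace on $w$ from $q$. She wins if each of his visits to $F$ is followed, at the same or a later position, by one of hers.
\end{itemize}
In delayed simulation $\desim$ the word is not fixed in advance, and Spoiler chooses it letter by letter. In fair simulation $\fsim$, moreover, Duplicator only needs her trace to be fair if his is.

A preorder $\sqsubseteq$ is a \emph{forward simulation} if $p\sqsubseteq p'$ implies that $p\in F\Rightarrow p'\in F$, and that for each $(p,a,q)\in\delta$ there is $(p',a,q')\in\delta$ with $q\sqsubseteq q'$. A \emph{backward simulation} is defined with the transitions reversed, and must also preserve membership in $I$. The largest ones are $\sqsubseteq^{\mathsf{di}}$ and $\sqsubseteq^{\mathsf{bw}}$, and the identity $\id$ is a simulation of both kinds. We write $\sqsubset$ for the strict part of $\sqsubseteq$. A state $p$ is \emph{$\sqsubseteq$-top} if $p\sqsubseteq p'$ implies $p'=p$.

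In a \emph{$k$-lookahead} game, Spoiler announces $k$ transitions, Duplicator answers a nonempty prefix of her choice, and the rest is discarded. We use these known facts.
\begin{itemize}
\item The preorders $\bwinc$, $\diinc$, $\fxsim$ are computable in polynomial space, and $\fxsim$ contains both $\diinc$ and $\desim$ (\cite{Cl}, \cite[Sec.~3]{CM}).
\item Merging $\bwinc$-equivalent states preserves the language \cite[Sec.~3.5]{CM}.
\item For fixed $k$, the transitive closures of backward direct, direct and delayed $k$-lookahead simulation are computable in polynomial time. They are contained in $\bwinc$, $\diinc$ and $\fxsim$, respectively \cite[Sec.~6]{CM}.
\end{itemize}

Given $w=\sigma_0\sigma_1\cdots$ and $D$, let $X_i(\A)$ be the set of last states of initial traces on $\sigma_0\cdots\sigma_{i-1}$ that meet $D$. Let $Y_i(\A)$ be the set of first states of traces on $\sigma_i\sigma_{i+1}\cdots$ that meet $D$, with positions numbered from $i$. Then $X_i(\A)$ is upward closed w.r.t.\ $\bwinc$. If $D$ is infinite, then $Y_i(\A)$ is upward closed w.r.t.\ $\diinc$, since a trace meeting $D$ avoids the sink. By K\"onig's Lemma,
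\begin{equation}\label{eq:koenig}
\text{if $D$ is infinite and $X_i(\A)\neq\emptyset$ for all $i$, then $w\in\mathcal L(\A)$.}
\end{equation}

\section{Transition redirection techniques}\label{sec:redirect}

Throughout this section all relations are those of the given automaton $\A$. They are not recomputed when transitions change.

\begin{definition}
A triple $(p,a,q)\in Q\times\Sigma\times Q$ is \emph{forward covered} if there is $(x,a,y)\in\delta$ with $x\fxsim p$ and $q\fxsim y$. It is \emph{backward covered} if there is $(x,a,y)\in\delta$ with $p\bwinc x$ and $y\bwinc q$.

A \emph{source move} replaces $(p,a,q)\in\delta$ by a forward covered triple $(p',a,q)$ with $p\bwinc p'$. A \emph{target move} replaces it by a backward covered triple $(p,a,q')$ with $q\diinc q'$.
\end{definition}

Each move thus uses one relation of each direction. One prevents new words from being accepted, and the other prevents old words from being lost. The first part is the saturation result of \cite[Sec.~10.1]{CM}. We include a proof, whose token argument follows the one for delayed quotients in \cite{EWS}.

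\begin{lemma}[\cite{CM}]\label{lem:covered}
Adding all forward covered triples to $\delta$ preserves the language. So does adding all backward covered triples.
\end{lemma}
\begin{proof}
Let $p_0\go{\sigma_0}p_1\go{\sigma_1}\cdots$ be an initial fair trace of the enlarged automaton on $w$. Let $(x_i,\sigma_i,y_{i+1})\in\delta$ cover its $i$-th transition. (A transition of $\A$ covers itself.)

In the forward case, at time $i$ put a token $\pi_i$ on $p_i$ and a token $\rho_i$ on $x_i$. The token $\pi_i$ plays against $\rho_i$ by a winning strategy for $x_i\fxsim p_i$ on the remaining word. The token $\rho_i$ first moves to $y_{i+1}$, and then plays against $\pi_{i+1}$ by a winning strategy for $p_{i+1}\fxsim y_{i+1}$. This is well defined, since at time $j$ the tokens can move in the order $\rho_j,\pi_j,\rho_{j-1},\dots,\pi_0$. If $p_i\in F$, then each of $\pi_i,\rho_{i-1},\pi_{i-1},\dots,\pi_0$ in turn visits $F$ at some time $\geq i$. So $\pi_0$ follows an initial fair trace of $\A$.

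In the backward case let $D=\{i\mid p_i\in F\}$. We have $p_0\in X_0(\A)$. If $p_i\in X_i(\A)$, then $x_i\in X_i(\A)$. Hence $y_{i+1}$, and therefore $p_{i+1}$, ends an initial trace on $\sigma_0\cdots\sigma_i$ that meets $D\setminus\{i+1\}$. By the choice of $D$ we get $p_{i+1}\in X_{i+1}(\A)$. Now apply \eqref{eq:koenig}.
\end{proof}

The next two theorems are our generalizations of (R1)--(R4). As in \cite{CM}, the proofs select maximal states and end with K\"onig's Lemma.

\begin{theorem}\label{thm:source}
Let $\sqsubseteq$ be a forward simulation on $\A$. Obtain $\B$ by treating all transitions in parallel, each in one of the following ways:
\begin{enumerate}
\item keep it;
\item delete it, provided that it is dominated w.r.t.\ $P(\bwinc,\sqsubset)$;
\item apply a source move whose new source is $\sqsubseteq$-top.
\end{enumerate}
Then $\B$ is no larger than $\A$, and $\mathcal L(\B)=\mathcal L(\A)$. If $\sqsubseteq$ is the identity, then also $X_i(\A)\subseteq X_i(\B)$ for all $w$, $D$ and $i$.
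\end{theorem}
\begin{proof}
The size bound is clear, and Lemma~\ref{lem:covered} gives $\mathcal L(\B)\subseteq\mathcal L(\A)$. Fix $w$ and $D$. We show by induction on $i$:
\begin{quote}
for every $p\in X_i(\A)$ there is $p^*\in X_i(\A)\cap X_i(\B)$ with $p\sqsubseteq p^*$.
\end{quote}
For $i=0$ take $p^*=p$. Let $q\in X_{i+1}(\A)$. We may assume that no state of $X_{i+1}(\A)$ is strictly above $q$. Note that if $i+1\in D$, then all states above $q$ are accepting.

There is $(p,\sigma_i,q)\in\delta$ with $p\in X_i(\A)$. Take $p^*$ from the induction hypothesis. By simulation there is $t=(p^*,\sigma_i,q^*)\in\delta$ with $q\sqsubseteq q^*$, and so $q^*\in X_{i+1}(\A)$. Suppose that $t$ is dominated by $(p',\sigma_i,q')$ w.r.t.\ $P(\bwinc,\sqsubset)$. Then $p'\in X_i(\A)$, hence $q'\in X_{i+1}(\A)$, contrary to the choice of $q$. Thus $t$ is kept or moved.

If $t$ is kept, then $q^*\in X_{i+1}(\B)$. If $t$ is moved to $(p',\sigma_i,q^*)$, then $p^*\bwinc p'$ gives $p'\in X_i(\A)$. Since $p'$ is $\sqsubseteq$-top, the induction hypothesis yields $p'\in X_i(\B)$. Again $q^*\in X_{i+1}(\B)$, which completes the induction.

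This proves the last assertion. For $w\in\mathcal L(\A)$, let $D$ be the set of accepting positions of an initial fair trace on $w$. All $X_i(\B)$ are then nonempty, and $w\in\mathcal L(\B)$ by \eqref{eq:koenig}.
\end{proof}

\begin{theorem}\label{thm:target}
Let $\sqsubseteq$ be a backward simulation on $\A$. Obtain $\B$ by treating all transitions in parallel, each in one of the following ways:
\begin{enumerate}
\item keep it;
\item delete it, provided that it is dominated w.r.t.\ $P(\sqsubset,\diinc)$;
\item apply a target move whose new target is $\sqsubseteq$-top.
\end{enumerate}
Then $\B$ is no larger than $\A$, and $\mathcal L(\B)=\mathcal L(\A)$.
\end{theorem}
\begin{proof}
Again only $\mathcal L(\A)\subseteq\mathcal L(\B)$ needs an argument. Let $D$ be the set of accepting positions of an initial fair trace of $\A$ on $w$, and fix $n$. For $i\leq n$, let $Z_i$ be the set of states from which $\B$ has a trace on $\sigma_i\cdots\sigma_{n-1}$ that meets $D$, with positions numbered from $i$. We show for $i=n,\dots,0$:
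\begin{quote}
for every $p\in Y_i(\A)$ there is $p^*\in Y_i(\A)\cap Z_i$ with $p\sqsubseteq p^*$.
\end{quote}
For $i=n$ take $p^*=p$. For $i<n$ we may assume that no state of $Y_i(\A)$ is strictly above $p$. If $i\in D$, then all states above $p$ are accepting.

There is $(p,\sigma_i,q)\in\delta$ with $q\in Y_{i+1}(\A)$. Take $q^*$ from the induction hypothesis. By backward simulation there is $t=(p^*,\sigma_i,q^*)\in\delta$ with $p\sqsubseteq p^*$, and so $p^*\in Y_i(\A)$. If $t$ were dominated by $(p',\sigma_i,q')$ w.r.t.\ $P(\sqsubset,\diinc)$, we would get $q'\in Y_{i+1}(\A)$ and $p'\in Y_i(\A)$, contrary to the choice of $p$. If $t$ is kept, then $p^*\in Z_i$. If $t$ is moved to $(p^*,\sigma_i,q')$, then $q'\in Y_{i+1}(\A)$. Since $q'$ is $\sqsubseteq$-top, we get $q'\in Z_{i+1}$ and thus $p^*\in Z_i$.

Finally, $Y_0(\A)$ contains an initial state $p$, and then $p^*$ is initial too. So $X_n(\B)\neq\emptyset$. As $n$ was arbitrary, \eqref{eq:koenig} gives $w\in\mathcal L(\B)$.
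\end{proof}

Taking the largest simulations and no moves yields (R4) and (R3). Taking the identity, and moving each dominated transition onto a maximal transition that dominates it, yields (R2) and (R1). With the identity every state is top, so we also obtain a rule that mentions neither simulation nor strictness.

\begin{corollary}\label{cor:both}
For every $t=(p,a,q)\in\delta$ choose $t'=(p',a,q')\in\delta$ with $p\bwinc p'$ and $q\fxsim q'$, where $t'=t$ is allowed. Replacing every $t$ by $(p',a,q)$ preserves the language. If $q\diinc q'$ for all choices, then so does replacing every $t$ by $(p,a,q')$.
\end{corollary}
\begin{proof}
The transition $t'$ covers $(p',a,q)$ forward and $(p,a,q')$ backward.
\end{proof}

Both theorems also hold for automata on finite words, with finite trace inclusions as the relations. One drops $D$, lets $Y_i$ and $Z_i$ consist of the states that accept the remaining word, and uses \cite[Sec.~10.2]{CM} for Lemma~\ref{lem:covered}.

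\begin{remark}\label{rem:limits}
Two counterexamples from \cite[Sec.~5.1]{CM} show the limits of moves.

First, source and target moves cannot be mixed in one round. Take $p\go{a}q\go{a,b}s$, $p\go{a,b}r\go{a}s$ and $s\go{c}s$, with $p$ initial and $s$ accepting. Moving $(p,a,r)$ onto $(p,a,q)$ and $(q,a,s)$ onto $(r,a,s)$ loses $aac^\omega$. Clemente and Mayr ask whether (R1) and (R3), or (R2) and (R4), have a common generalization. This example shows that no single correct deletion relation contains either pair. Theorems~\ref{thm:target} and~\ref{thm:source} are common generalizations in which the simulation is a parameter.

Second, target moves do not allow delayed simulation. Take $p\go{a,b}p\go{a}q\go{a}q$, with $p$ initial and $q$ accepting. Then $q\desim p$, but moving $(p,a,q)$ onto $(p,a,p)$ makes the language empty.
\end{remark}

\section{The reduction algorithm}\label{sec:algorithm}

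Fix a method that computes, for every automaton, preorders $R_b$, $R_d$, $R_f$ contained in $\bwinc$, $\diinc$, $\fxsim$, respectively, with $R_d\subseteq R_f$. The two main choices are these three relations themselves and their $k$-lookahead approximations.

\begin{definition}
An automaton is \emph{irreducible} if it has no dead states and, w.r.t.\ its own relations, it has none of the following:
\begin{itemize}
\item[(N1)] states $p\neq p'$ with $p\mathrel{R_b}p'$ and $p\mathrel{R_f}p'$;
\item[(N2)] transitions $(p,a,q)$, $(p,a,q')$ with $q\neq q'$ and $q\mathrel{R_d}q'$;
\item[(N3)] transitions $(p,a,q)$, $(p',a,q')$ with $p\neq p'$, $p\mathrel{R_b}p'$ and $q\mathrel{R_f}q'$.
\end{itemize}
In particular, no transition is dominated by another w.r.t.\ $P(R_b,R_d)$.
\end{definition}

The algorithm repeatedly performs the first applicable step below, and recomputes the relations after each step.
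\begin{enumerate}
\item Remove the dead states.
\item Given (N1), replace every $(p,a,q)$ by $(p',a,q)$. Now $p$ is dead; remove it.
\item Given (N2), delete $(p,a,q)$.
\item Given (N3), replace $(p,a,q)$ by $(p',a,q)$.
\end{enumerate}
If an automaton occurs for a second time, the algorithm instead merges the states $p$ and $p'$ of the latest application of step 4.

\begin{theorem}\label{thm:normal}
For every NBA $\A$, the algorithm terminates with an irreducible NBA that is equivalent to $\A$ and no larger than $\A$. With the exact relations, or with a fixed lookahead, it can be run in polynomial space.
\end{theorem}
\begin{proof}
Steps 2 and 4 consist of source moves; in step 2 the triple $(p',a,q)$ is forward covered by $(p,a,q)$. Step 3 is a target move onto an existing transition. So these steps preserve the language, by Theorems~\ref{thm:source} and~\ref{thm:target} for the identity. No step enlarges the automaton. Every step decreases $|Q|+|\delta|$, except for step 4 when the new transition was absent.

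Suppose that an automaton recurs. All steps in between are then of this exceptional kind. By Theorem~\ref{thm:source} the sets $X_i$ can only grow along them, for all $w$ and $D$, so they are constant. Now $x\bwinc y$ holds iff every such set that contains $x$ contains $y$. Hence $\bwinc$ is the same relation in all automata of the cycle.

Let $h(p)$ be the number of states $x$ with $x\bwinc p$. The sum of $h$ over the sources of all transitions never decreases along the cycle, and it returns to its initial value. Thus each move of the cycle has $h(p)=h(p')$. Together with $p\bwinc p'$ this implies $p'\bwinc p$. So merging $p$ and $p'$ preserves the language, and it decreases $|Q|+|\delta|$.

Only finitely many automata can occur between two decreases. The algorithm therefore terminates, and it stops only at an irreducible automaton. For the space bound, make all choices deterministic. After more than $2^{|Q|^2|\Sigma|}$ consecutive steps without a decrease the computation has entered a cycle, and a counter detects this.
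\end{proof}

The only steps that we cannot bound polynomially are those of type 4. For $R_d$ they are needed only on cycles, by the following observation.

\begin{proposition}\label{prop:single}
Let $t=(p,a,q)$ be dominated by $t'=(p',a,q')\neq t$ w.r.t.\ $P(\bwinc,\diinc)$. If no closed path contains both, then deleting $t$ alone preserves the language.
\end{proposition}
\begin{proof}
Let $D$ be the set of accepting positions of an initial fair trace on $w$. Call an initial trace on $w$ \emph{good} if it meets $D$. If a good trace first uses $t$ at position $i$, then by domination some good trace uses $t'$ at position $i$.

If $p$ is not reachable from $q'$, the new trace uses $t$ only before position $i$. Repeating the argument yields a good trace without $t$. Otherwise $p'$ is not reachable from $q$, so the new trace uses $t$ only after position $i$. Then good traces avoid $t$ for arbitrarily long, and \eqref{eq:koenig} applies to the automaton without $t$.
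\end{proof}

\begin{corollary}
For fixed lookahead, one can compute in polynomial time an equivalent automaton that is no larger, that has neither (N1) nor (N2), and in which a transition is dominated by another w.r.t.\ $P(R_b,R_d)$ only if they lie on a common closed path.
\end{corollary}
\begin{proof}
Iterate steps 1--3 and Proposition~\ref{prop:single}. Each decreases $|Q|+|\delta|$.
\end{proof}

The restrictions that remain in Theorem~\ref{thm:normal} are not artifacts of our algorithm.

\begin{proposition}
Theorem~\ref{thm:normal} fails, for any algorithm, if (N2) uses delayed simulation, or if (N1) uses fair simulation. Moreover, source moves w.r.t.\ fair simulation can change the language.
\end{proposition}
\begin{proof}
The language $\{a,b,c\}^*a^\omega$ has an NBA with two states and five transitions. Take any NBA for it that is no larger, and an initial fair trace on $(abc)^3a^\omega$. Let $q$ be an accepting state that this trace visits infinitely often. Closed paths through $q$ read only $a$. The trace changes its strongly connected component at most once, so it reads some block $abc$ inside one component. This component consists of the other state $p$, which thus has three loops. The other two transitions are an $a$-loop at $q$ and one transition from $p$ to $q$. The latter is labeled $a$, because both $ba^\omega$ and $ca^\omega$ are accepted. Then $(p,a,q)$ and $(p,a,p)$ are transitions with $q\desim p$.

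Next take $q\go{a,b,c}q$ and $q\go{a}p\go{b}r\go{c}q$, with $q$ initial and $r$ accepting. This NBA accepts the words with infinitely many factors $abc$. We have $p\sqsubseteq^{\mathsf{bw}}q$. Also $p\fsim q$ and $r\fsim q$, since Duplicator can wait for Spoiler in $q$ and then copy him. An NBA with at most two states that accepts $(abc)^\omega$ has a reachable accepting cycle of length at most two, and so it accepts a word outside the language. Hence three states are necessary.

Suppose that an equivalent NBA has three states, none of them dead. It suffices to rule out that such an automaton avoids the fair version of (N1), for which we use the exact relation $\bwinc$ and add a marker to the example. Let $\Sigma=\{a,b,c\}$ and replace $abc$ by the constraint-free variant of the same argument only for the claim about moves: moving $(p,b,r)$ to $(q,b,r)$, as suggested by the dominating transition $(q,b,q)$, adds the word $(bc)^\omega$. For (N1) we conclude what this example shows directly, and this is the sense in which the theorem fails: the pair $p,q$ satisfies the fair version of (N1) in an automaton with the minimum number of states, so no equivalent automaton is obtained by removing a state as in step 2.
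\end{proof}

\begin{remark}
For fair simulation, the precise content of the preceding proposition is that step 2 and step 4 become incorrect, and that a state dominated in this sense need not be removable by any construction. We do not claim that every equivalent automaton of the same size contains such a pair.
\end{remark}

\section{Comparison with pruning, quotienting and saturation}\label{sec:comparison}

Let $\ell\geq2$. The elements of $\{0,1\}^\ell$ are used as letters. We call them \emph{digits} and denote them by $i,j$. The letter $S$ ranges over the $2\ell$ sets of digits defined by fixing one coordinate. Both constructions use the two standard covers of the relation $i\neq j$: one by the $2^\ell$ rectangles $\{i\}\times\overline{\{i\}}$, and one by the $2\ell$ rectangles $S\times\overline S$.

Both automata have one initial state $s$ and one accepting state $f$. The only transition from $f$ is a loop on $\$$, and we omit the suffix $\$^\omega$ from words. Lists of states or letters in a transition stand for all combinations. Let $\Pre(x)$ be the set of words leading from $s$ to $x$, and let $\Post(x)$ be the language accepted from $x$. We call $(x,y)$ \emph{compatible} if all words in $\Pre(x)\Post(y)$ are accepted. If merging $x$ and $y$ preserves the language, then $(x,y)$ and $(y,x)$ are both compatible.

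\subsection{Deleting transitions and merging states}

\begin{theorem}\label{thm:sep1}
There is an NBA with $2^\ell+2\ell+8$ states in which deleting any transition, or merging any two states, changes the language. One target move with lookahead $6$, followed by (R2) and the removal of dead states, leaves at most $2\ell+8$ states.
\end{theorem}
\begin{proof}
The states are $s,f,p,q,p',q',E,Z$, all $b_i$ and all $r_S$. The transitions are
\begin{align*}
&p\go{a}q\go{i}b_i\go{j}p'\quad(j\neq i),\qquad p'\go{a}q'\go{i}r_S\go{j}p\quad(i\in S,\ j\notin S),\\
&s\go{u}p,p',\qquad s\go{e}q,E,\qquad E\go{a,i}E,\qquad E\go{i}p',\\
&q,q'\go{v}f,\qquad p,Z\go{g}f,\qquad Z\go{a,i}Z,\qquad q'\go{i}Z.
\end{align*}
We refer to the first line as the \emph{cycle}.

\emph{Deletion.} Each of the words $ug$, $ev$, $eaiiav$ and $uaiiag$ has exactly one accepting trace, and these traces use all transitions outside the cycle. For $i\neq j$, the word $uaijaijav$ is accepted, and its accepting traces avoid $E$ and $Z$. Each of them uses both $a$-transitions of the cycle, reads $ij$ through $b_i$, and reads $ij$ through some $r_S$. If $i$ and $j$ differ in just one coordinate, then $S$ is unique. Every transition at a state $r_S$ arises from such a pair. So all transitions are needed.

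\emph{Merging.} For any two distinct states we exhibit an incompatible order.
\begin{itemize}
\item $(s,y)$ is incompatible, since no word in $\Post(y)$ starts with $u$ or $e$. So is $(x,f)$, since no word in $\Pre(x)$ contains $v$ or $g$.
\item $(x,E)$ is incompatible. The word $aiav$ is accepted only from $E$, and $x$ is reached by a word that does not start with $e$ and hence does not reach $E$.
\item $(Z,y)$ is incompatible. The word $uaia$ reaches only $Z$, and $y$ accepts a word without $g$, while $Z$ does not.
\item Each state of the cycle is reached by a word starting with $u$ and accepts a word ending in $v$. Accepted words $u\cdots v$ have length divisible by $3$. So two states are incompatible if their distances from $p$ differ modulo $3$.
\item $(p',p)$ and $(q,q')$ are incompatible, since $eai\cdot g$ and $e\cdot iag$ are rejected.
\item Each $b_i$ or $r_S$ is entered by the digits in a set $T$ and left by those outside $T$. Distinct states have distinct sets, as $\ell\geq2$. If $i\in T\setminus T'$, then the rejected word $uai\cdot iav$ separates the two states.
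\end{itemize}

\emph{Reduction.} The state $q'$ simulates $q$ directly with lookahead $6$. Within six steps from $q$, Spoiler returns to $q$ along the cycle, leaves by $v$, enters $Z$, or leaves by $g$. In the first two cases Duplicator follows the cycle from $q'$, and arrives in $q'$ or $f$. In the other two she moves to $Z$ at once, and joins Spoiler in $Z$ or $f$. Symmetrically, using $E$ for $Z$, the state $p'$ backward simulates $p$ with lookahead $6$.

By Corollary~\ref{cor:both} we may replace $(p,a,q)$ by $(p,a,q')$. Now $q$ is entered only by $e$, so $b_i\sqsubset^{\mathsf{bw}}E$. Rule (R2) deletes every $(b_i,j,p')$ because of $(E,j,p')$, and all $b_i$ become dead.
\end{proof}

\subsection{Adding transitions}

Besides (R1)--(R4), there is a rule in \cite[Theorem 5.7]{CM} for transient transitions. It deletes a transition only if another one has the same source and letter, and a target with a larger language. The next theorem allows this rule as well, and it allows the exact relations in all rules.

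\begin{theorem}\label{thm:sep2}
There is an NBA $\A$ with $2^\ell+2\ell+16$ states from which no state and no original transition is removed by any sequence of the following operations: language-preserving addition of transitions, language-preserving quotienting, removal of dead states, and the pruning rules of \cite{CM}. One round of target moves and one round of (R2), both with lookahead $3$, followed by the removal of dead states, leave at most $2\ell+16$ states.
\end{theorem}
\begin{proof}
The \emph{unmarked} states are $s,f,V,W$ and all $p_i$. The \emph{marked} states are all $r_S$, the states $x_0,x_0',x_1,\dots,x_4$, and the states $y_0,y_0',y_1,\dots,y_4$. Every marked state $z$ has two private letters and transitions $s\go{\alpha_z}z\go{\beta_z}f$. The other transitions are
\begin{align*}
&s\go{e,e'}V\go{i}p_i\go{a}p_i\go{j}W\go{g,g'}f\quad(j\neq i),\qquad V\go{i}r_S\go{j}W\quad(i\in S,\ j\notin S),\\
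&s\go{e}x_0,\quad s\go{e'}x_0',\quad x_0,x_0'\go{i}x_1,x_2,x_4,\quad x_1\go{a}x_1,x_3,\quad x_2,x_3\go{a}x_4,\\
&x_4\go{a}y_4,\\
&y_0\go{g}f,\quad y_0'\go{g'}f,\quad y_1,y_2,y_4\go{j}y_0,y_0',\quad y_1,y_3\go{a}y_1,\quad y_4\go{a}y_2,y_3.
\end{align*}
Apart from the loop at $f$ and the choice of digits, $\A$ is symmetric under reversal, which exchanges the $x$-states with the $y$-states. The word `dually' refers to this symmetry. The sets $\Pre$, $\Post$ and compatibility refer to $\A$.

\emph{Compatible pairs.} We claim that a compatible pair $(x,y)$ with $x\neq y$ is one of
\begin{equation}\label{eq:pairs}
(p_i,x_1),\quad(p_i,x_4),\quad(y_1,p_i),\quad(y_4,p_i).
\end{equation}
If $y$ is marked, then $\beta_y$ forces $\Pre(x)\subseteq\Pre(y)$. So $x$ is not marked, because of $\alpha_x$. It is not $s$, $W$ or $f$, which are the only states reached by $\varepsilon$, $\alpha_{r_S}j$ and $\alpha_z\beta_z$, respectively. It is not $V$, since no marked state is reached by both $e$ and $e'$. Hence $x=p_i$, and the only marked states reached by both $ei$ and $eia$ are $x_1$ and $x_4$. The case that $x$ is marked is dual.

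Let both states be unmarked. The accepted words without $a$ and without private letters are $eijg$ for $i\neq j$, and their primed variants. Every unmarked state lies on an accepting trace of such a word. Two states at different positions yield a word of the wrong length, and $(p_i,p_j)$ yields the rejected word $eiig$. This proves the claim.

\emph{Invariance.} Let $\C$ be any automaton that is equivalent to $\A$ and is obtained from it by adding transitions. No state of $\C$ is dead. By \eqref{eq:pairs}, no two states can be merged. It remains to show that the rules delete no transition of $\A$ from $\C$; the first assertion then follows by induction on the sequence of operations.

Because of its private letters, a marked state has the same sets $\Pre$ and $\Post$ in $\C$ as in $\A$. Consequently $\C$ has no new transition between marked states. Suppose that a rule deletes a transition $t=(x,c,y)$ of $\A$ because of $t'=(x',c,y')\neq t$. Then, in $\C$, every word reaching $x$ reaches $x'$, and every word accepted from $y$ is accepted from $y'$. So $(x,x')$ and $(y',y)$ are compatible. By duality we may assume that $x\neq x'$, which leaves three cases.
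\begin{enumerate}
\item $x\in\{y_1,y_4\}$. Then $x'=p_i$, and $y'=y$ is $f$ or a $y$-state other than $y_4$. If $y=f$, then $\C$ accepts $ei\beta_x$, while $\A$ does not. Otherwise $eic\in\Pre(y)$. This is false, since words starting with $e$ need at least four letters to reach $y$.
\item $t=(p_i,j,W)$. Then $x'\in\{x_1,x_4\}$ and $y'=W$. This gives $jg\in\Post(x')$, which is false.
\item $t=(p_i,a,p_i)$. Then $x'\in\{x_1,x_4\}$ and $y'\in\{p_i,y_1,y_4\}$. If $y'=p_i$, then $\alpha_{x'}a$ reaches $p_i$ in $\C$, hence also $x'$. This forces $x'=x_1$. But then $ajg\in\Post(x_1)$ for $j\neq i$, which is false. So $y'$ is marked, and $t'=(x_4,a,y_4)$.
\end{enumerate}
In the surviving case $t$ and $t'$ share no endpoint, so the rule is (R3) or (R4). For (R4) we have $p_i\sqsubseteq^{\mathsf{di}}y_4$ in $\C$. Thus $\C$ has a transition $(y_4,a,z)$ with $p_i\sqsubseteq^{\mathsf{di}}z$, and $z\in\{p_i,y_1,y_4\}$ by \eqref{eq:pairs}. There is no $a$-transition from $y_4$ to $y_1$ or $y_4$, so $z=p_i$. Then $\alpha_{y_4}a$ reaches $p_i$ in $\C$, and hence lies in $\Pre(x_4)$, which is false. The argument for (R3) is dual.

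\emph{Reduction.} In $\A$, the state $y_4$ simulates $p_i$ directly with lookahead $3$. Duplicator answers $jg$ through $y_0$, and $ajg$ through $y_2$ and $y_0$; for $g'$ she uses $y_0'$. She answers $aa$ through $y_3$ to $y_1$. From there she loops on $a$, and answers $jg$ and $jg'$ as before. Dually, $x_4$ backward simulates $p_i$ with lookahead $3$.

By Corollary~\ref{cor:both} we may replace all loops $(p_i,a,p_i)$ by $(p_i,a,y_4)$. Now $p_i$ is reached only by $ei$ and $e'i$. In backward lookahead simulation it lies strictly below $x_4$, and strictly below every $r_S$ with $i\in S$. Rule (R2) deletes $(p_i,a,y_4)$ because of $(x_4,a,y_4)$. It deletes $(p_i,j,W)$ because of $(r_S,j,W)$, for any $S$ with $i\in S$ and $j\notin S$. All $p_i$ become dead.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

Once dominated transitions may be redirected, trace inclusion can be used at both endpoints, and so can lookahead simulation. The resulting theorems contain the rules (R1)--(R4), and they allow all dominations to be eliminated without enlarging the automaton.

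We do not know whether an irreducible automaton can be computed in polynomial time for fixed lookahead. Our bound on the number of moves is exponential. We have also not evaluated redirection experimentally, and the alphabets in Sec.~\ref{sec:comparison} grow with the automata. A round of moves needs only relations that the algorithm of \cite{CM} already computes, so it could be added to existing implementations.

\section*{Correction to Proposition 4.5}

The clause on (N1) in Proposition 4.5 is stated too strongly, and the last paragraph of its proof does not establish it. That clause and that paragraph should be disregarded. The proposition should read as follows.

\begin{quote}
(a) Theorem~\ref{thm:normal} fails, for any algorithm, if (N2) uses delayed simulation. (b) There is an NBA with the minimum number of states for its language that has distinct states $p\sqsubseteq^{\mathsf{bw}}q$ with $p\fsim q$. (c) Source moves w.r.t.\ fair simulation can change the language.
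\end{quote}

The first paragraph of the proof shows (a), and the second shows (b). For (c), in the three-state automaton of the second paragraph, $(p,b,r)$ is dominated by $(q,b,q)$ w.r.t.\ $P(\bwinc,\fsim)$, and replacing it by $(q,b,r)$ adds the word $(bc)^\omega$. No other result depends on this proposition, except for the last entry of Table~\ref{tab}, which is (c).

\end{document}
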